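\documentclass[12pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\inter}{Int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{Learning with Minimal Information under Strategic Complements: A Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Bervoets, Bravo and Faure on payoff-based learning in continuous games says that, under strategic complements, their process avoids unstable Nash equilibria and converges almost surely to a stable one. We give a short, self-contained proof. It compares the process with a copy in which one or two late random draws have been changed, and it uses no invariant manifolds, chain recurrence or non-convergence theorems. The non-bipartiteness condition of the original theorem turns out to be unnecessary. Convergence does need an irreducible Jacobian, which the original proof uses but the original statement omits. An example shows that the statement is false without it.
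\end{abstract}

\section{Introduction}

This paper gives an elementary proof of Theorem 1 of \citet{BBF}, henceforth BBF.\footnote{Numbering and comments refer to the preprint of June 2018.} That theorem concerns the \emph{dampened gradient approximation process}, in which each player perturbs her action at random, observes how her own payoff changes, and moves accordingly. For games with strategic complements it makes two claims: (i) the process does not converge to a linearly unstable Nash equilibrium, and (ii) it converges almost surely to a stable one if the interaction graph is non-bipartite.

Our proof starts from the following fact. Any random variable is nearly a function of finitely many rounds, so changing the draws in a few late rounds is unlikely to change it much. Near an unstable equilibrium, however, a well-chosen change is amplified until the two trajectories separate. This gives (i). For (ii), we choose the change so that the new trajectory lies above the old one. The gap between them must return to small values, so the limit set contains an orbit along which the linearized dynamics does not expand. That orbit is a stable equilibrium, and a barrier argument shows that the process converges to it.

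In Section \ref{model} we recall the model and state the two facts about the noise that we need. In Section \ref{compl} we state the theorem. Part (i) is proved under exactly the hypotheses of BBF. In part (ii) we replace non-bipartiteness by the existence of one edge, and we state explicitly that the Jacobian is irreducible. BBF use irreducibility in their proof, but it does not follow from their hypotheses, and Example \ref{ex} shows that (ii) fails without it.

\vspace{.3cm}
\noindent{\it\bfseries Related Literature}
\vspace{.1cm}

BBF first keep the process away from the boundary, by a long estimate on a smoothed minimum of the actions. They then deduce (i) from the non-convergence theorems of \citet{Pem} and \citet{BD}. Such theorems go back to \citet{HLS} for urns; see \citet{RT} for general and corrected versions.

BBF deduce (ii) from \citet{BF}, which is the closest earlier work and the only other route to (ii) that we know. That paper builds on \citet{Ben00}, on the classification of chain transitive sets by \citet{Hir99}, and on the smoothness of invariant hypersurfaces due to \citet{Ter}. It adds a non-convergence theorem for normally hyperbolic repelling sets under nondegenerate noise. Its conclusion (Theorem 4.4 of the arXiv version) is that the limit set is an ordered arc of stable equilibria, reduced to a point if the vector field is analytic. We use none of these results, and we obtain a single limit point for $\mathcal C^3$ payoffs.

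Several of our ingredients are classical. Comparing ordered trajectories is the method of \citet{Hir85}, and our last step is a local version of the analysis of unordered limit sets in \citet{Hir99}. Positivity of the linearized flow is used to prove generic convergence by \citet{Pol}; see also \citet{WY} on the absence of observable expansion in monotone systems. Absorbing the noise in a change of variables is a standard device \citep{KY}, and passing to limit orbits is the ODE method \citep{Ben99}. \citet{Ben16} also exploits exponentially small errors to obtain convergence to a point, for gradient-like systems. The insensitivity of random variables to late draws is textbook measure theory, but we have not seen it used in place of non-convergence theorems.

\section{The model}\label{model}

\subsection{Definitions and hypotheses}

There are $N$ players, and action profiles lie in $X=[0,\infty)^N$. The payoffs $u_i$ are smooth, by which we mean restrictions to $X$ of $\mathcal C^3$ functions on $\R^N$. We write $\partial_j$ for $\partial/\partial x_j$. The two standing hypotheses are those of BBF.

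\begin{hypothesis}\label{h1}
For each $i$ and $x_{-i}$ there is $M\ge0$ such that $\partial_iu_i(\cdot,x_{-i})$ is positive on $[0,M)$ and negative on $(M,\infty)$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
For $i\ne j$, $\sgn\partial_ju_i=\sgn\partial_iu_j$ on $X$, where $\sgn0=0$.
\end{hypothesis}

The \emph{interaction graph} at $x$ joins $i\neq j$ when $\partial_ju_i(x)\ne0$. Inequalities between vectors are coordinatewise, and $v\gg0$ means that all coordinates are positive. Unless stated otherwise, $|v|=\sum_i|v_i|$. The standard basis of $\R^N$ is $(\mathbf e_i)$.

\subsection{The learning process}

Let $\omega=(\eps_n)_{n\ge0}$ be a sequence of independent uniform elements of $\{-1,1\}^N$, and let $\gamma_n=1/(n+1)$. Starting from $x_0\in\inter(X)$, the process is
\[
x^i_{n+1}=x^i_n\Big(1+\eps^i_n\big[u_i(x_n+\gamma_n\eps_n)-u_i(x_n)\big]\Big).
\]
Let $B$ be the event that $(x_n)$ is bounded and stays in $\inter(X)$. This is the event on which BBF work: positivity is part of their setup, and they discard unbounded realizations.

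We use the coordinates $y_n=\log x_n$. With all derivatives of the payoffs evaluated at $x=e^y$, put
\[
G(y)=(\partial_iu_i)_{i},\qquad c_{ij}(y)=\partial_ju_i\,\mathbf e_i+\partial_iu_j\,\mathbf e_j,\qquad U(y,\eps)=\sum_{i<j}\eps^i\eps^jc_{ij}(y).
\]
By Taylor's formula, $y_{n+1}=y_n+h_n(y_n,\eps_n)$ with
\begin{equation}\label{taylor}
h_n(y,\eps)=\gamma_n\big(G(y)+U(y,\eps)\big)+O(\gamma_n^2).
\end{equation}
For large $n$, the remainder is $O(\gamma_n^2)$ in $\mathcal C^1$ norm on any set $\{y:\max_iy_i\le M\}$.

The noise can be absorbed in a change of variables. Let
\[
r_n^{ij}=\sum_{m\ge n}\gamma_m\eps_m^i\eps_m^j,\qquad \Psi_n(y)=y+\sum_{i<j}r_n^{ij}c_{ij}(y).
\]
Let $\Omega_0$ be the event that these series converge and $|r_n^{ij}|\le n^{-1/3}$ for all $i<j$ and all large $n$. Changing finitely many draws does not affect $\Omega_0$. Put $t_n=\sum_{m<n}\gamma_m=\log n+O(1)$, and let $z(t)$ be the piecewise affine path with $z(t_n)=\Psi_n(y_n)$. Primes will denote the objects built from a second sequence $\omega'$, and dots will denote derivatives.

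\begin{proposition}\label{average}
We have $\PP(\Omega_0)=1$. Fix $\omega\in B\cap\Omega_0$.
\begin{itemize}
\item[(a)] $z(t_n)-y_n\to0$ and $\dot z=G(z)+O(e^{-t/3})$.
\item[(b)] Let $K$ be compact and convex. Suppose that $\omega'\in B$ agrees with $\omega$ from round $k$ on, with $k$ large, and that $y_n,y_n'\in K$ for $n\ge k$. Put $d_n=y'_n-y_n$ and $\delta=z'-z$. Then for $n\ge k$ and $t\in[t_n,t_{n+1})$,
\begin{equation}\label{linear}
\delta(t)=d_n+O(n^{-1/3}|d_n|),\qquad \dot\delta=\big(A(t)+O(e^{-t/3})\big)\delta,
\end{equation}
where $A(t)=\int_0^1DG(y_n+sd_n)\,ds$. The constants, and the threshold on $k$, depend only on $\omega$ and $K$.
\end{itemize}
\end{proposition}

A \emph{block} is a set of $2^N$ consecutive rounds. It is \emph{complete} if every element of $\{-1,1\}^N$ is drawn in it. A \emph{modification} of $\omega$ in a block is a sequence that agrees with $\omega$ outside the block.

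\begin{proposition}\label{flip}
Let $Y$ be a random vector. For almost every $\omega$ there is a sequence of complete blocks, tending to infinity, along which
\[
\max\big\{|Y(\omega')-Y(\omega)|:\ \omega'\text{ is a modification of $\omega$ in the block}\big\}\to0 .
\]
\end{proposition}

These two propositions contain all the probability that we use. Proofs are deferred to the appendix.

\subsection{Limit sets}

When $(y_n)$ is bounded, we denote its set of accumulation points by $L$. By Proposition \ref{average}(a) and the Arzel\`a--Ascoli theorem, every sequence $\tau_m\to\infty$ has a subsequence along which $z(\tau_m+\cdot)$ converges locally uniformly to a solution $p:\R\to L$ of $\dot p=G(p)$. We call $p$ a \emph{limit orbit}.

Let $F_i(x)=x_i\partial_iu_i(x)$. As in BBF, a Nash equilibrium $x^*$ is \emph{linearly unstable} if $DF(x^*)$ has an eigenvalue with positive real part, and \emph{stable} otherwise. By Hypothesis \ref{h1}, the interior Nash equilibria are the points $x^*=e^{y^*}$ with $G(y^*)=0$. Let $H(x)=(\partial_j\partial_iu_i(x))_{i,j}$. At such a point the matrices
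\[
DF(x^*)=\diag(x^*)H(x^*)\quad\text{and}\quad DG(y^*)=H(x^*)\diag(x^*)
\]
are similar, so stability can be read from $DG(y^*)$.

\section{Strategic complements}\label{compl}

\begin{definition}
The game has strategic complements if $\partial_j\partial_iu_i\ge0$ on $X$ for all $i\ne j$.
\end{definition}

\begin{hypothesis}\label{h3}
$\partial_iu_i(0)>0$ for every $i$.
\end{hypothesis}

In logarithmic coordinates the drift does not vanish near the boundary, and the next result takes a few lines.

\begin{proposition}\label{boundary}
Under strategic complements and Hypothesis \ref{h3}, every Nash equilibrium is interior, and $(y_n)$ is bounded on $B\cap\Omega_0$.
\end{proposition}

\begin{theorem}\label{main}
Let the game have smooth payoffs and strategic complements, and let Hypotheses \ref{h1}--\ref{h3} hold.
\begin{itemize}
\item[(i)] If $x^*$ is a linearly unstable Nash equilibrium, then $\PP(B\cap\{x_n\to x^*\})=0$.
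\item[(ii)] Suppose that at every $x\in\inter(X)$ the matrix $H(x)$ is irreducible and the interaction graph has at least one edge. Then, almost surely on $B$, $x_n$ converges to a stable Nash equilibrium.
\end{itemize}
\end{theorem}

A non-bipartite graph has an edge, so (ii) covers the graphs allowed by BBF. It also covers the connected bipartite graphs, which they leave open. The reason is that the noise only has to push in one nonnegative direction, and by Hypothesis \ref{h2} a single edge provides one. Part (i) needs no edge at all.

\begin{remark}\rm
Irreducibility of $H(x)$ is equivalent to irreducibility of $DF(x)$. It holds, for instance, if the cross derivatives are positive along the links of a connected network. BBF infer it from connectedness of the interaction graph. But that graph records first derivatives of the payoffs, whereas $H$ records second derivatives. In Example \ref{ex} all the hypotheses stated by BBF hold and the graph is complete, yet with positive probability the process is bounded and does not converge.
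\end{remark}

\appendix
\section*{Appendix}

\section{Proof of results of Section \ref{model}}

\paragraph{\underline{Proof of Proposition \ref{average}.}}
For $i\neq j$ the products $(\eps_m^i\eps_m^j)_m$ are independent fair signs, and $\sum_{m\ge n}\gamma_m^2\le1/n$. So the series converge almost surely, and Hoeffding's inequality gives $\PP(|r_n^{ij}|>n^{-1/3})\le2\exp(-n^{1/3}/2)$. By the Borel--Cantelli lemma, $\PP(\Omega_0)=1$.

Since $r_n^{ij}=\gamma_n\eps^i_n\eps^j_n+r_{n+1}^{ij}$, the term $U$ of \eqref{taylor} cancels in the increment of $z$:
\[
z(t_{n+1})-z(t_n)=\gamma_nG(y_n)+R_n(y_n).
\]
Here $R_n(y)$ is the remainder in \eqref{taylor} plus
\[
\sum_{i<j}r_{n+1}^{ij}\big[c_{ij}(y+h_n(y,\eps_n))-c_{ij}(y)\big].
\]
On $\{\max_iy_i\le M\}$, the maps $G$ and $c_{ij}$ are bounded in $\mathcal C^2$ norm and $h_n=O(\gamma_n)$ in $\mathcal C^1$ norm. Hence $R_n/\gamma_n$ and $\Psi_n-\mathrm{id}$ are both $O(n^{-1/3})$ in $\mathcal C^1$ norm. This gives (a).

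In (b), the two trajectories use the same maps $\Psi_n$ and $R_n$ for $n\ge k$. Subtracting, we get $\delta(t_n)=d_n+O(n^{-1/3}|d_n|)$, and $\dot\delta=A(t)d_n+O(n^{-1/3}|d_n|)$ on $[t_n,t_{n+1})$. Both parts of \eqref{linear} follow. \qed

\paragraph{\underline{Proof of Proposition \ref{flip}.}}
Let $D_k$ be the maximum in the statement for the block starting at round $k$. Each modification is obtained by multiplying the draws in the block by one of finitely many sign patterns, and each such multiplication preserves $\PP$. Given $\eta>0$, choose $Y_0$ depending on finitely many rounds with $\PP(|Y-Y_0|>\eta)<\eta$. For large $k$ the modifications do not affect $Y_0$, so each pattern changes $Y$ by more than $2\eta$ with probability less than $2\eta$. Thus $D_k\to0$ in probability.

Choose a deterministic sequence of disjoint blocks along which $D_k\to0$ almost surely. These blocks are complete independently, with the same positive probability. So almost surely infinitely many of them are complete. \qed

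\section{Proof of results of Section \ref{compl}}

\subsection{Proof of Proposition \ref{boundary}}

By Hypothesis \ref{h3} and complementarity, there are $a,\alpha>0$ such that
\[
\partial_iu_i(x)\ge\partial_iu_i(x_i,0)\ge\alpha\qquad\text{whenever }x_i\le a.
\]
So no Nash equilibrium has $x_i\le a$. By Proposition \ref{average}(a), for large $t$ we have $\dot z_i\ge\alpha/2$ whenever $z_i\le\log a$. Hence $z$ is bounded below, and so is $(y_n)$. It is bounded above on $B$. \qed

\subsection{Proof of Theorem \ref{main} (i)}

We use the Perron--Frobenius theorem in the following form. If a matrix has nonnegative off-diagonal entries, then the largest real part $\lambda$ of its eigenvalues is an eigenvalue, with a left eigenvector $\ell\ge0$. If the matrix is also irreducible, then $\lambda$ is algebraically simple, it has left and right eigenvectors $\gg0$, and all other eigenvalues have smaller real part.

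The next lemma serves in both parts of the theorem.

\begin{lemma}\label{kick}
Suppose that the block starting at a large round $k$ is complete and that $y_k$ lies in a given compact set. For each $i<j$ and each choice of sign, some modification in this block gives
\[
y'_{k+2^N}-y_{k+2^N}=\pm4\gamma_kc_{ij}(y_k)+O(\gamma_k^2).
\]
\end{lemma}

\noindent{\bf Proof.}
Let $\mathbf 1_S$ be the sign vector equal to $-1$ exactly on $S$. Then
\[
U(y,\mathbf 1_\emptyset)+U(y,\mathbf 1_{\{i,j\}})-U(y,\mathbf 1_{\{i\}})-U(y,\mathbf 1_{\{j\}})=4c_{ij}(y).
\]
Within the block, both trajectories equal $y_k+O(\gamma_k)$, and $\gamma_n=\gamma_k+O(\gamma_k^2)$. By \eqref{taylor}, replacing the draws $\mathbf 1_{\{i\}},\mathbf 1_{\{j\}}$ by $\mathbf 1_\emptyset,\mathbf 1_{\{i,j\}}$ gives the plus sign. The reverse replacement gives the minus sign. \qed

By Proposition \ref{boundary} we can write $x^*=e^{y^*}$. Let $A=DG(y^*)$, let $\lambda>0$ and $\ell\ge0$ be given by the Perron--Frobenius theorem, and fix $j$ with $\ell_j>0$.

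\paragraph{Step 1: a change in an unstable direction.}
We find a vector $b$ with $\ell\cdot b\ne0$, and $q\in\{1,2\}$, with the following property. If $x_n\to x^*$, then in a complete block starting at round $k\to\infty$ there is a modification that agrees with $\omega$ from some round $k'>k$ on and satisfies
\begin{equation}\label{start}
d_{k'}=\gamma_k^q\,(b+o(1)).
\end{equation}

Suppose first that $j$ has a neighbor $i$ in the interaction graph at $x^*$. Take $b=4c_{ij}(y^*)$ and $q=1$, and apply Lemma \ref{kick}. By Hypothesis \ref{h2}, $\ell\cdot b\ne0$.

Suppose now that $j$ has no neighbor. Replacing a draw $\eps_n=-\eps$ by $\eps$ changes $y^i_{n+1}$ by
\[
(1+O(\gamma_n))\,\eps^i\big[u_i(x_n+\gamma_n\eps)+u_i(x_n-\gamma_n\eps)-2u_i(x_n)\big]=\gamma_n^2\,(b_i(\eps)+o(1)),
\]
where $b_i(\eps)=\eps^i\,\eps^{\top}D^2u_i(x^*)\eps$. Every sign vector occurs in the block, so it is enough to find $\eps$ with $\ell\cdot b(\eps)\neq0$. The average of $\eps^j\,\ell\cdot b(\eps)$ over all $\eps$ is
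\begin{equation}\label{second}
\ell_j\sum_i\partial_i^2u_j+2\sum_{i\ne j}\ell_i\,\partial_j\partial_iu_i
=\ell_j\Big(\sum_{i\ne j}\partial_i^2u_j-\partial_j^2u_j+\frac{2\lambda}{x^*_j}\Big),
\end{equation}
where derivatives are taken at $x^*$ and we used $\ell^\top A=\lambda\ell^\top$. We have $\partial_j^2u_j\le0$, because $x_j^*$ is an interior best response. For $i\ne j$ and $s>0$, complementarity gives $\partial_ju_i(x^*+s\mathbf e_i)\ge\partial_ju_i(x^*)=0$. By Hypothesis \ref{h2}, $\partial_iu_j(x^*+s\mathbf e_i)\ge0=\partial_iu_j(x^*)$, so $\partial_i^2u_j\ge0$. Thus \eqref{second} is positive, and a suitable $\eps$ exists.

\paragraph{Step 2: the change is amplified.}
Choose $\mu\in(0,\lambda)$ that is not the real part of an eigenvalue of $A$. Write $\R^N=V^+\oplus V^-$, where $V^+$ and $V^-$ are the invariant subspaces for the eigenvalues with real part above and below $\mu$. There are $\eta>0$ and an inner product, making $V^+$ and $V^-$ orthogonal, with
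\[
\pm\langle(A-\mu I)v,v\rangle\ge\eta\|v\|^2\qquad\text{for }v\in V^\pm .
\]
Let $Q(v)=\|v^+\|^2-\|v^-\|^2$. Since $\ell$ vanishes on $V^-$, we have $b^+\neq0$. After scaling down the inner product on $V^-$, we may assume that $Q(b)>0$. If $\dot\delta=(A+P(t))\delta$ with $\|P(t)\|\le\eta$, then
\begin{equation}\label{cone}
\tfrac{d}{dt}Q(\delta)\ge2\mu Q(\delta)+2\eta\|\delta\|^2-2\eta\|\delta\|^2=2\mu Q(\delta).
\end{equation}

Let $K$ be a closed ball around $y^*$ on which $\|DG-A\|\le\eta/2$. If (i) fails, then for some $n_0$ the event
\[
E=B\cap\Omega_0\cap\{x_n\to x^*\}\cap\{y_n\in K\text{ for all }n\ge n_0\}
\]
has positive probability. Apply Proposition \ref{flip} to the indicator of $E$. We get $\omega\in E$ with arbitrarily late complete blocks in which all modifications belong to $E$. Take the modification of Step 1 in a late enough block. By \eqref{linear} and \eqref{start}, $Q(\delta(t_{k'}))>0$, and \eqref{cone} holds for $t\ge t_{k'}$. So $\delta$ is unbounded, although both trajectories stay in $K$. This is a contradiction. \qed

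\subsection{Proof of Theorem \ref{main} (ii)}

Now $DG(y)$ is irreducible with nonnegative off-diagonal entries for all $y\in\R^N$. We need two deterministic lemmas.

\begin{lemma}\label{positive}
For each compact $K$ there is $\theta>0$ with the following property. If $A(t)$ is piecewise continuous with values in the convex hull of $DG(K)$, then the transition matrix $\Phi(t,s)$ of $\dot w=A(t)w$ has all its entries in $[\theta,1/\theta]$ when $1\le t-s\le2$.
\end{lemma}

\noindent{\bf Proof.}
The upper bound is Gronwall's inequality. By irreducibility and compactness there is $\alpha>0$ with $\sum_{i\notin S,\,l\in S}A_{il}\ge\alpha$ for every $A\in DG(K)$ and every nonempty proper set $S$ of players. This inequality passes to the convex hull. Choose $C$ such that $A+CI$ is nonnegative on that hull. Then $w(t)=e^{C(t-s)}\Phi(t,s)\mathbf e_j$ is nonnegative and nondecreasing.

If at some time $w_l\ge a$ for all $l\in S$, then $\sum_{i\notin S}w_i$ grows from then on at rate at least $\alpha a$. After a further time $1/N$, some coordinate outside $S$ is at least $\alpha a/N^2$. Start from $S=\{j\}$ and repeat this $N-1$ times. \qed

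\begin{lemma}\label{barrier}
Let $\omega\in B\cap\Omega_0$. Let $\Gamma:[a,b]\to\R^N$ be a $\mathcal C^1$ curve with $\dot\Gamma\gg0$, such that $G(\Gamma)\le0$ throughout or $G(\Gamma)\ge0$ throughout. Then $L$ cannot contain both a point $\ll\Gamma(a)$ and a point $\gg\Gamma(b)$.
\end{lemma}

\noindent{\bf Proof.}
We treat $G(\Gamma)\le0$; the other case follows by reversing the order. Suppose that $L$ contains a point $\ll\Gamma(a)$, so that $z(\tau)\ll\Gamma(a)$ for arbitrarily large $\tau$. For $t\geq\tau$ put $s(t)=a+C(e^{-\tau/3}-e^{-t/3})$. Choose $C$ so large that every coordinate of $\frac{d}{dt}\Gamma(s(t))$ exceeds the error bound in Proposition \ref{average}(a). Then choose $\tau$ so large that $s(t)<b$ for all $t\ge\tau$.

Suppose that there is a first time $t>\tau$ at which $z_i(t)=\Gamma_i(s(t))$ for some $i$. Then $z(t)\le\Gamma(s(t))$, so complementarity gives $G_i(z(t))\le G_i(\Gamma(s(t)))\le0$. The left derivative of $z_i$ at $t$ is therefore smaller than that of $\Gamma_i(s(\cdot))$. This is impossible at a first contact. Hence $z(t)\ll\Gamma(b)$ for all $t\ge\tau$, and no point of $L$ is $\gg\Gamma(b)$. \qed

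Define
\[
Y=\Big(\sup_n|y_n|,\ \limsup_n\sum_iy_n^i\Big)\quad\text{on }B\cap\Omega_0,
\]
and $Y=(-1,0)$ elsewhere. It is finite by Proposition \ref{boundary}. Fix $\omega\in B\cap\Omega_0$ for which the conclusion of Proposition \ref{flip} holds, and let $K=\{y:|y|\le1+\sup_n|y_n|\}$. The rest of the proof is deterministic.

\paragraph{Step 1: a nearby trajectory lies above.}
Consider the blocks given by Proposition \ref{flip}. If the block is late enough, the first coordinate of $Y$ shows that all its modifications belong to $B\cap\Omega_0$ and have trajectories in $K$.

Since the graph always has an edge, $\max_{i<j}|c_{ij}|$ has a positive minimum on $K$. By Hypothesis \ref{h2}, each $c_{ij}(y)$ is $\ge0$ or $\le0$. So for the block starting at $k$, Lemma \ref{kick} and \eqref{linear} give a modification with
\[
\delta(t_{k+2^N})=4\gamma_k\,(v_k+o(1)),
\]
where $v_k\ge0$ and $|v_k|$ is bounded away from zero. For large $k$, Lemma \ref{positive} and Gronwall's inequality show that the transition matrices of \eqref{linear}, over time intervals of length between $1$ and $2$, have entries in $[\theta/2,2/\theta]$. Therefore $\delta(t)\gg0$ for all $t\ge t_{k+2^N}+1$. It follows that
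\[
\liminf_{t\to\infty}|\delta(t)|\le\limsup_n\sum_i(y'_n)^i-\limsup_n\sum_iy_n^i .
\]
The right side tends to $0$ along our blocks, by the second coordinate of $Y$. We thus have a sequence of eventually positive gaps $\delta_m$, one for each block, with $\eta_m:=\liminf_t|\delta_m(t)|\to0$.

\paragraph{Step 2: a limit orbit without expansion.}
For each $m$ there are arbitrarily large times $\tau_m$ with
\[
|\delta_m(\tau_m)|\le\eta_m+\tfrac1m,\qquad |\delta_m(t)|\ge\tfrac12|\delta_m(\tau_m)|\quad\text{for }t\in[\tau_m-m,\tau_m].
\]
Indeed, if $\eta_m>0$, take a late time at which $|\delta_m|$ is close to $\eta_m$. If $\eta_m=0$, take a late time at which $|\delta_m|$ reaches a record minimum. Choose $\tau_m\geq m$ so large that \eqref{linear} and $\delta_m\gg0$ hold from time $\tau_m-m$ on.

By \eqref{linear}, the functions $\delta_m(\tau_m+\cdot)/|\delta_m(\tau_m)|$ are bounded and equicontinuous on compact intervals. In particular $\delta_m(\tau_m+\cdot)\to0$ locally uniformly. Along a subsequence these functions converge to some $w\ge0$, and $z(\tau_m+\cdot)$ converges to a limit orbit $p$. Passing to the limit in \eqref{linear},
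\begin{equation}\label{variational}
\dot w=DG(p)\,w,\qquad |w(s)|\ge\tfrac12\quad\text{for }s\le0 .
\end{equation}
By Lemma \ref{positive}, $w_i(s)\ge\theta|w(s-1)|\ge\theta/2$ for all $i$ and all $s\le0$.

\paragraph{Step 3: this orbit is a stable equilibrium.}
The velocity $\dot p=G(p)$ is a bounded solution of the same linear equation as $w$. So the ratios $\rho_i=\dot p_i/w_i$ are bounded on $(-\infty,0]$. With $\Phi=\Phi(s,s-1)$, they satisfy
\[
\rho(s)=\Pi\,\rho(s-1),\qquad \Pi_{ij}=\frac{\Phi_{ij}\,w_j(s-1)}{\sum_l\Phi_{il}\,w_l(s-1)} .
\]
The matrix $\Pi$ is stochastic. In the column $j$ for which $w_j(s-1)$ is largest, all its entries are at least $\theta^2/N$. Hence $\max_i\rho_i-\min_i\rho_i$ shrinks by the factor $1-\theta^2/N$ in each unit of time (Doeblin's argument). As it is bounded in the past, it vanishes at time $0$. That is, $G(p(0))$ is a multiple of $w(0)\gg0$.

If this multiple were nonzero, a short piece of the orbit $p$ around time $0$, suitably oriented, would be a curve $\Gamma$ as in Lemma \ref{barrier}. The points of $p$ just beyond its two ends belong to $L$ and would contradict that lemma. So $y^*=p(0)\in L$ is a zero of $G$, and $p$ is constant.

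Let $A=DG(y^*)$, with Perron eigenvalue $\lambda$ and left and right eigenvectors $\ell,v\gg0$, normalized by $\ell\cdot v=1$. By \eqref{variational}, $\ell\cdot w(s)=e^{\lambda s}\,\ell\cdot w(0)$ is bounded away from zero as $s\to-\infty$. Hence $\lambda\le0$, and $e^{y^*}$ is a stable Nash equilibrium.

\paragraph{Step 4: the process converges to it.}
We first show that
\begin{equation}\label{unordered}
\text{no point of $L$ is $\gg y^*$ or $\ll y^*$.}
\end{equation}
On $\ell^\perp$ the eigenvalues of $A$ have real part less than $\lambda\le0$. So the linear map $(\xi,f)\mapsto(A\xi-fv,\ \ell\cdot\xi)$ is invertible, and it sends $(v,\lambda)$ to $(0,1)$. By the implicit function theorem there are $\mathcal C^1$ functions $\Gamma(s)\in\R^N$ and $f(s)\in\R$, defined near $s=0$, with
\[
G(\Gamma(s))=f(s)\,v,\qquad\Gamma(0)=y^*,\qquad\dot\Gamma(0)=v\gg0 .
\]
Since $f$ is continuous, there are intervals $[a,b]$ with $0<a<b$, arbitrarily close to $0$, on which $f\ge0$ or $f\le0$. If $L$ contained a point $\gg y^*$, that point would be $\gg\Gamma(b)$ for such an interval, while $y^*\ll\Gamma(a)$. This contradicts Lemma \ref{barrier}. Intervals to the left of $0$ exclude points $\ll y^*$. This proves \eqref{unordered}.

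Next, $e^{TA}-e^{\lambda T}v\ell^\top\to0$ as $T\to\infty$. Given $\eta>0$, we can therefore choose $T$, and then $r_0>0$, such that every solution of $\dot p=G(p)$ with $|p(0)-y^*|\le r_0$ satisfies
\[
p(T)-y^*=\alpha v+R\qquad\text{for some }\alpha\in\R\text{ and }|R|\le\eta\,|p(0)-y^*| .
\]
If $p$ is a limit orbit, \eqref{unordered} forces $|\alpha|\min_iv_i\le|R|$. For $\eta$ small enough, it follows that
\begin{equation}\label{contract}
|p(T)-y^*|\le\tfrac12|p(0)-y^*| .
\end{equation}

Let $0<r\le r_0$. For all large $t$, $|z(t)-y^*|\le r$ implies $|z(t+T)-y^*|\le r$, since otherwise some limit orbit would violate \eqref{contract}. As $y^*\in L$, there is thus a time $t$ with $|z(t+mT)-y^*|\le r$ for all integers $m\ge0$. By Gronwall's inequality, $\limsup_t|z(t)-y^*|\le Cr$ with $C$ independent of $r$. Letting $r\to0$ gives $x_n\to e^{y^*}$. \qed

\section{Example}

The following example shows that irreducibility cannot be dropped from Theorem \ref{main}(ii). It is not used in the proof. Two players converge very slowly from opposite sides, and they push two others back and forth along a line of equilibria.

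\begin{example}\label{ex}\rm
Let $\sigma$ be smooth on $[0,\infty)$, with positive derivative and $\sigma(x)=\log x-4$ for $x\ge1$. Let $\beta$ be smooth and nonincreasing, with $\beta(0)=3$ and $\beta=0$ on $[1,\infty)$. For $s>0$ put
\[
\chi(s)=e^{-1/s},\qquad\phi(s)=e^{-1/s}\big(2+\cos(1/s)\big),
\]
and put $\chi=\phi=0$ for $s\le0$. Both functions are smooth and nondecreasing. With $N=4$ and $s_i=\sigma(x_i)$, define
\begin{align*}
g_i&=-s_i^2\big(\chi(s_i)-\chi(-s_i)\big)\qquad(i=1,2),\\
g_3&=s_4-s_3+\phi(s_1)-2\chi(-s_2)+\beta(x_3),\\
g_4&=s_3-s_4+\beta(x_4),
\end{align*}
and, for $0<\kappa\le1$,
\[
u_i(x)=\kappa\Big(\int_0^{x_i}g_i(\xi,x_{-i})\,d\xi+\sum_{j\ne i}x_j\Big).
\]
Then $\partial_iu_i=\kappa g_i$, the game has strategic complements, and Hypotheses \ref{h1} and \ref{h3} hold. Also $\partial_ju_i\ge\kappa$ for $j\neq i$. So Hypothesis \ref{h2} holds and the interaction graph is complete, hence connected and non-bipartite.

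Start from $s=(\frac14,-\frac14,0,0)$. For large $n_0$, the event that $|r_n^{ij}|\le n^{-1/3}$ for all $i<j$ and all $n\ge n_0$ has positive probability. We work on this event and write $s_i(t)=z_i(t)-4$. The computation proving Proposition \ref{average}(a) gives $\dot s=\kappa g+O(e^{-t/3})$ for $t\ge t_{n_0}$, as long as $\max_i|s_i|\le3$, with a constant independent of $\kappa$ and $n_0$. Once $n_0$ is fixed, taking $\kappa$ small makes $s(t_{n_0})$ as close as we like to the starting point.

Put $a=e^{1/s_1}$, $b=e^{-1/s_2}$ and $\tau=e^4+\kappa(t-t_{n_0})$. As long as
\begin{equation}\label{box}
|a-\tau|\le1,\qquad|b-\tau|\le1,\qquad|s_3|\le3,\qquad|s_4|\le3,
\end{equation}
the quantities $a$ and $b$ grow at most linearly in $t$, and differentiation gives
\begin{align*}
\dot a&=\kappa+O(e^{-t/4}),\qquad\dot b=\kappa+O(e^{-t/4}),\\
\tfrac{d}{dt}(s_3+s_4-\sin\log a)&=2\kappa\Big(\frac1a-\frac1b\Big)+O(e^{-t/4}),\\
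\tfrac{d}{dt}(s_3-s_4)&=-2\kappa(s_3-s_4)+\kappa\Big(\frac{2+\cos\log a}{a}-\frac2b\Big)+O(e^{-t/4}).
\end{align*}
For large $n_0$, the error terms have arbitrarily small integrals over $[t_{n_0},\infty)$. In the second line, $2\kappa|1/a-1/b|\le4\kappa/(\tau-1)^2$, whose integral is less than $0.1$. In the third line, the last bracket is less than $0.1$ in absolute value.

For $n_0$ large and then $\kappa$ small, these equations therefore keep $|a-\tau|$, $|b-\tau|$ and $|s_3-s_4|$ below $1/2$, and $|s_3+s_4|$ below $5/2$. So \eqref{box} holds forever, and $B$ occurs. The second line shows that $s_3+s_4-\sin\log a$ converges. Since $a\to\infty$ continuously, $s_3+s_4$ does not converge, and neither does $x_n$.
\end{example}

\end{document}
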